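\documentclass[12pt]{amsart}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,enumerate}
\DeclareMathAlphabet\mathbfcal{OMS}{cmsy}{b}{n}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbfcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Automatic continuity and the highest root]
{Automatic continuity for semisimple Lie groups via the highest root}
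\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braun, Hofmann and Kramer that abstract
homomorphisms with analytic kernel onto a Lie group with absolutely simple factors
are continuous and open. The highest root provides arbitrarily small circles which
are defined by equations in the group, and suitable products of these circles have
interior points. The proof does not require the center to be finite, so it also
settles the case of infinite center, which those authors left open.
\end{abstract}

\maketitle

\section*{Introduction}

The multiplication of a real semisimple Lie group often determines its topology.
Braun, Hofmann and Kramer \cite{BHK} proved a strong form of this principle, which
covers homomorphisms from Polish groups and from locally compact $\sigma$-compact
groups at the same time. Our purpose is to give a simpler proof. We begin with their
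terminology. All spaces are Hausdorff.

Let $\KK$ be a class of spaces which contains the closed subspaces and the finite
products of its members. A subset of a member of $\KK$ is \emph{$\KK$-analytic} if it
is a continuous image of a member of $\KK$. The class is \emph{almost Polish} if
\begin{enumerate}[(1)]
\item its members are Lindel\"of,
\item its nonempty members are not meager in themselves, and
\item $\KK$-analytic sets are \emph{almost open}, that is, they differ from open
sets by meager sets.
\end{enumerate}
The Polish spaces, the locally compact $\sigma$-compact spaces and the compact spaces
form three such classes. A topological group $G\in\KK$ is \emph{rigid within $\KK$} if
it has the following property.

\smallskip\noindent\textbf{Rigidity.}
{\em Whenever $K\in\KK$ is a topological group and $\phi:K\longrightarrow G$ is a
surjective abstract homomorphism with $\KK$-analytic kernel, $\phi$ is continuous and
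open.}

\smallskip
A real Lie algebra $\fs$ is \emph{absolutely simple} if
$\fs_\CC=\fs\otimes_\RR\CC$ is simple. Our Lie groups need not be connected.

\smallskip\noindent\textbf{Theorem A.}
{\em Let $G$ be a Lie group whose Lie algebra is a direct sum of absolutely simple
ideals. Then $G$ is rigid within each almost Polish class to which it belongs.}

\smallskip
This is Theorem~\ref{Rigid} below. With the additional hypothesis that the identity
component $G^\circ$ has finite center, it is \cite[Theorem~A]{BHK}. The case of
infinite center, already for the universal cover of $\mathrm{SL}_2\RR$, is stated
there as open, and we know of no later treatment.

For isomorphisms between Lie groups, results of this kind go back to Cartan \cite{Car}
and van der Waerden \cite{vdW} in the compact case and to Freudenthal \cite{Freu} in
the absolutely simple case; see also \cite{BT} and \cite{PPS}. Uniqueness of the
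locally compact $\sigma$-compact group topology is due to Kallman \cite{Kal} for
compact simple Lie groups and to Kramer \cite{Kra} for centerless absolutely simple
ones. The proofs closest to ours are those in \cite{Kra} and \cite{BHK}.

We deduce Theorem~A from a statement about $G$ alone, proved as
Theorem~\ref{Small}. For $a,b\in G$ put
\[
 C_G(a,b)=\{gbg^{-1}\mid g\in\Cen_G(a)\},
\]
where $\Cen_G(a)$ is the centralizer of $a$.

\smallskip\noindent\textbf{Theorem B.}
{\em Let $G$ be as in Theorem~A, of dimension $n$. Then every identity neighborhood
of $G$ contains a product $C_G(a_1,b_1)\cdots C_G(a_n,b_n)$ with nonempty interior.}

\smallskip
In the last section we note that this also gives the rigidity of compact connected
semisimple groups. The results of \cite{BHK} on semidirect products, on disconnected
compact groups which are not Lie groups, and on homomorphisms out of Lie groups are
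not treated here.

\section*{The strategy}

A Baire category argument reduces rigidity to finding arbitrarily small subsets of
$G$ which have interior points and are defined by equations. This reduction is
essentially the one in \cite[2.9 and 2.10]{BHK}, which builds on Pettis \cite{Pet};
compare \cite{Kal} and \cite{GP}. We prove it in full in Section~\ref{Baire}.

The difficulty lies in finding the sets. In \cite{BHK}, a compact orbit of a
centralizer is obtained from the Levi factor of a next-to-minimal parabolic subgroup.
This rests on the study of Tits diagrams and the case distinction in real rank one in
\cite[9--11]{Kra}. The orbit is enlarged to a neighborhood by Yamabe's theorem and a
further category argument, and the neighborhood is then shrunk with van der Waerden's
commutators. An induction handles several simple factors, and the finiteness of the
component group of $\operatorname{Aut}(\Lie(G))$ handles disconnected groups.

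We replace all these steps by one construction. An absolutely simple Lie algebra
contains an element $H$ for which $i=\sqrt{-1}$ is a \emph{simple} eigenvalue of
$\ad H$, the eigenspace being the highest root space. Every element of $G$ commuting
with $a=\exp H$ acts on this complex line by a scalar, and the Killing form forces the
scalar to have modulus~$1$. So $\Cen_G(a)$ acts by rotations on a real plane, whatever
the center and the components of $G$ may be. Its orbits in this plane are circles of
every radius, and no shrinking is needed. One application of the inverse function
theorem to a product of $n$ exponentiated circles finishes the proof.

The use of orbits of centralizers is taken from \cite{Kra}. Applying the inverse
function theorem to a product of curves goes back to \cite{vdW}; see
\cite[Lemmas 5 and 6]{Kra}. The element $H$ comes from the classical theory of
maximally compact Cartan subalgebras \cite[VI.6 and VI.8]{Kn}. Our contribution is the
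observation that its top eigenspace yields the required sets directly.

\section{An example and a counterexample}

The first example shows the construction in the smallest case, and the second shows
that the hypothesis on the ideals is needed. The proofs of Theorems A and B use
neither.

\subsection{The universal cover of $\mathrm{SL}_2\RR$}
In the Lie algebra of this group $G$ consider
\[
 H=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 Y=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The centralizer of $a=\exp H$ is the noncompact group $\exp(\RR H)\cong\RR$.
Nevertheless, since $[H,X]=Y$ and $[H,Y]=-X$, its orbit
\[
 C_G(a,\exp(rX))=\{\exp(r\cos(s)X+r\sin(s)Y)\mid s\in\RR\}
\]
is compact, and it shrinks to the identity as $r\to0$.

\subsection{A complex factor destroys rigidity}\label{Complex}
The following use of field automorphisms is well known; compare \cite[1.4]{BHK}. Let
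$G$ be a connected semisimple Lie group such that some simple ideal of $\Lie(G)$ is not
absolutely simple. This ideal is a complex Lie algebra, so the universal cover of $G$
splits as $S\times R$, where $S$ is the group of complex points of a simply connected
Chevalley group over $\QQ$. Let $\sigma\neq\mathrm{id}$ be a field automorphism of
$\CC$ which fixes all algebraic numbers. Then $\sigma$ acts on $S$ and fixes its finite
center pointwise. Hence $\sigma\times\mathrm{id}_R$ descends to an automorphism of $G$.
A root subgroup of $S$ gives a continuous injection $u:\CC\longrightarrow G$ such that
this automorphism sends $u(t)$ to $u(\sigma(t))$. Its fixed points in $u(\CC)$ form a
proper dense subset, so it is not continuous.

\section{Baire category and Diophantine sets}\label{Baire}

We shall use several times that a Lindel\"of group is covered by countably many left
translates of any subset with nonempty interior.

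\begin{Lem}[Pettis]\label{Pettis}
Let $L$ be a topological group which is Lindel\"of and not meager in itself. If
$E\subseteq L$ is almost open and countably many left translates of $E$ cover $L$, then
$EE^{-1}$ is an identity neighborhood.
\end{Lem}
\begin{proof}
Neither $E$ nor any nonempty open set is meager, because countably many translates of
each of them cover $L$. Choose an open set $V$ which differs from $E$ by a meager set.
Then $V\neq\varnothing$. For $g\in VV^{-1}$, the set $gE\cap E$ differs by a meager set
from the nonempty open set $gV\cap V$, and is therefore nonempty. Thus
$VV^{-1}\subseteq EE^{-1}$.
\end{proof}

\subsection{Diophantine sets}
A \emph{word} over a group $G$ is a finite product of variables $x_1,\ldots,x_m$, their
inverses, and constants from $G$. A subset of $G$ is \emph{Diophantine} if it has the
form
\[
 D=\{w_0(x)\mid x\in G^m,\ w_1(x)=\cdots=w_k(x)=1\}
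\]
for some words $w_0,\ldots,w_k$. The sets $C_G(a,b)$ are Diophantine, with
$w_0=xbx^{-1}$ and $w_1=xax^{-1}a^{-1}$. Using disjoint sets of variables, we see that
a product $D_1D_2$ of Diophantine sets is Diophantine.

\begin{Thm}\label{Criterion}
Let $G$ be a topological group in an almost Polish class $\KK$. If every identity
neighborhood of $G$ contains a Diophantine set with nonempty interior, then $G$ is
rigid within $\KK$.
\end{Thm}
\begin{proof}
Let $K\in\KK$ be a topological group and let $\phi:K\longrightarrow G$ be a surjective
homomorphism with kernel $\psi(P)$, where $P\in\KK$ and $\psi:P\longrightarrow K$ is
continuous.

We first show that $\phi^{-1}(D)$ is $\KK$-analytic if $D$ is Diophantine. Lift the
constants in the words $w_0,\ldots,w_k$ defining $D$ to $K$. This gives continuous maps
$\tilde w_j:K^m\longrightarrow K$. The set
\[
 Q=\{(x,p_0,\ldots,p_k)\in K^m\times P^{k+1}\mid
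 \tilde w_j(x)=\psi(p_j)\text{ for }1\leq j\leq k\}
\]
is closed, so it belongs to $\KK$. A tuple $x$ occurs in $Q$ exactly when its image in
$G^m$ solves $w_1=\cdots=w_k=1$. As $\phi$ is onto, $\phi^{-1}(D)$ is the image of $Q$
under the continuous map $(x,p_0,\ldots,p_k)\longmapsto\tilde w_0(x)\psi(p_0)$.

Now let $U\subseteq G$ be an identity neighborhood. By hypothesis there is a
Diophantine set $D$ with nonempty interior and $DD^{-1}\subseteq U$. Countably many
left translates of $D$ cover $G$, so countably many left translates of the almost open
set $E=\phi^{-1}(D)$ cover $K$. By Lemma~\ref{Pettis}, the set
$\phi^{-1}(U)\supseteq EE^{-1}$ is an identity neighborhood. Hence $\phi$ is
continuous.

Finally, given an identity neighborhood $W\subseteq K$, choose a closed identity
neighborhood $A$ with $AA^{-1}\subseteq W$. By continuity, $\phi(A)$ is $\KK$-analytic.
Countably many left translates of $A$ cover $K$, so the same holds for $\phi(A)$ in
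$G$. By Lemma~\ref{Pettis}, the set $\phi(W)\supseteq\phi(A)\phi(A)^{-1}$ is an
identity neighborhood. Hence $\phi$ is open.
\end{proof}

\section{Building small open sets from circles}\label{Circles}

\subsection{Semisimple Lie algebras}\label{Facts}
The Killing form $B$ of a semisimple Lie algebra is nondegenerate, is preserved by all
automorphisms, and satisfies $B([u,v],w)=B(u,[v,w])$. We need two further textbook
facts.
\begin{enumerate}[(1)]
\item A real semisimple Lie algebra has a \emph{Cartan involution}, that is, an
automorphism $\theta$ with $\theta^2=\mathrm{id}$ such that $-B(u,\theta v)$ is an
inner product \cite[VI.2]{Kn}.
\item Fix a Cartan subalgebra (a nilpotent self-normalizing subalgebra) of a complex
simple Lie algebra. The algebra is the direct sum of this subalgebra and of
one-dimensional root spaces, and the roots come in pairs $\pm\alpha$ \cite[II.4]{Kn}.
Every positive system has a \emph{highest root} $\delta$: for each root
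$\alpha\neq\delta$, the difference $\delta-\alpha$ is a nonempty sum of positive roots
\cite[10.4, Lemma~A, and 14.1]{Hum}.
\end{enumerate}

Absolute simplicity is used only through the next lemma.

\begin{Lem}\label{Top}
Every absolutely simple real Lie algebra $\fs$ contains an element $H$ such that
$\ad H$ is diagonalizable on $\fs_\CC$, all its eigenvalues lie in $i[-1,1]$, and its
$i$-eigenspace has dimension one.
\end{Lem}
\begin{proof}
Let $\fk$ and $\fp$ be the $+1$ and $-1$ eigenspaces of a Cartan involution $\theta$.
Let $\ft$ be a maximal abelian subalgebra of $\fk$ and let $\fh$ be the centralizer of
$\ft$ in $\fs$. We recall the standard proof that $\fh_\CC$ is a Cartan subalgebra.
Since $\fh$ is $\theta$-invariant and $\fh\cap\fk=\ft$, we have $\fh=\ft\oplus\fa$ with
$\fa\subseteq\fp$. Thus $[\fh,\fh]=[\fa,\fa]\subseteq\fh\cap\fk=\ft$. But $B$ is
definite on $\ft$, and $B([\fh,\fh],\ft)=B(\fh,[\fh,\ft])=0$. So $\fh$ is abelian.

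The operators $\ad T$ with $T\in\ft$ commute and are skew-symmetric for the inner
product in \ref{Facts}(1). They are therefore simultaneously diagonalizable on
$\fs_\CC$, with imaginary eigenvalues. Choose $H\in\ft$ outside the kernels of the
finitely many nonzero weights. Then $\fh_\CC=\ker(\ad H)=\ker((\ad H)^2)$. An element
normalizing $\fh_\CC$ is killed by $(\ad H)^2$, so $\fh_\CC$ is self-normalizing, and
hence a Cartan subalgebra.

For each root $\alpha$ the number $\alpha(H)/i$ is real and nonzero, so the condition
$\alpha(H)/i>0$ defines a positive system. As $\fs_\CC$ is simple, there is a highest
root $\delta$. Multiply $H$ by a positive number so that $\delta(H)=i$. By
\ref{Facts}(2), every other root satisfies $\alpha(H)/i<1$. Hence the $i$-eigenspace is
the root space of $\delta$. Since the roots come in opposite pairs, all eigenvalues lie
in $i[-1,1]$.
\end{proof}

\subsection{Circular triples}
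For the rest of this section, $G$ is an $n$-dimensional Lie group whose Lie algebra
$\fg$ is a direct sum of absolutely simple ideals. We call
$(a,X,Y)\in G\times\fg\times\fg$ a \emph{circular triple} if
\[
 \{\Ad(g)X\mid g\in\Cen_G(a)\}=\{\cos(s)X+\sin(s)Y\mid s\in\RR\}.
\]

\begin{Lem}\label{Circle}
For each simple ideal $\fs\subseteq\fg$ there is a circular triple $(a,X,Y)$ with
$0\neq Y\in\fs$.
\end{Lem}
\begin{proof}
Take $H\in\fs$ as in Lemma~\ref{Top}. Since $\ad H$ kills the other simple ideals, the
conclusions of that lemma hold on all of $\fg_\CC$. Let $Z=X-iY$ span the
$i$-eigenspace, where $X,Y\in\fs$. Then $\bar Z=X+iY$ spans the $(-i)$-eigenspace, and
in particular $Y\neq0$. As $\ad H$ is skew for the Killing form $B$ of $\fg_\CC$, the
vector $Z$ is orthogonal to every eigenspace other than $\CC\bar Z$. Nondegeneracy
gives $B(Z,\bar Z)\neq0$.

Put $a=\exp H$. The complex exponential function is injective on $i[-1,1]$, so $\CC Z$
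is the full $e^i$-eigenspace of $\Ad(a)=e^{\ad H}$. If $g\in\Cen_G(a)$, then $\Ad(g)$
preserves this line, say $\Ad(g)Z=\lambda Z$. Since $\Ad(g)$ is an automorphism of the
real Lie algebra $\fg$, we have
\[
 B(Z,\bar Z)=B(\lambda Z,\bar\lambda\bar Z)=|\lambda|^2B(Z,\bar Z).
\]
Thus $\lambda=e^{is}$ for some $s\in\RR$. Every $s$ occurs, as the element
$g=\exp(sH)$ shows. Taking real parts in $\Ad(g)Z=e^{is}Z$ gives
$\Ad(g)X=\cos(s)X+\sin(s)Y$.
\end{proof}

We can now prove Theorem~B.

\begin{Thm}\label{Small}
Every identity neighborhood $U\subseteq G$ contains a product
$C_G(a_1,b_1)\cdots C_G(a_n,b_n)$ with nonempty interior.
\end{Thm}
\begin{proof}
If $n=0$, the empty product $\{1\}$ is open. Let $n>0$. After shrinking $U$, we may
assume that it is the domain of a chart $\log:U\longrightarrow\fg$ which is inverse to
$\exp$ near~$0$.

If $(a,X,Y)$ is circular, then so is $(gag^{-1},\Ad(g)X,\Ad(g)Y)$ for every $g\in G$.
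Hence the last entries of the circular triples span an ideal of $\fg$. By
Lemma~\ref{Circle} this ideal is $\fg$. Choose circular triples $(a_j,X_j,Y_j)$ such
that $Y_1,\ldots,Y_n$ is a basis of $\fg$. For $r\in\RR$ and $s\in\RR^n$ put
\[
 F(r,s)=\exp(r\gamma_1(s_1))\cdots\exp(r\gamma_n(s_n)),\qquad
 \gamma_j(t)=\cos(t)X_j+\sin(t)Y_j.
\]
Since $g\exp(rX_j)g^{-1}=\exp(r\Ad(g)X_j)$, the image of $F(r,\cdot)$ is
\[
 D_r=C_G(a_1,\exp(rX_1))\cdots C_G(a_n,\exp(rX_n)).
\]
The curves $\gamma_j$ are bounded, so there is an $\varepsilon>0$ with
$D_r\subseteq U$ for $|r|<\varepsilon$. The smooth map $f=\log\circ F$ on
$(-\varepsilon,\varepsilon)\times\RR^n$ satisfies
\[
 f(0,s)=0\qquad\text{and}\qquad
 \frac{\partial f}{\partial r}(0,s)=\gamma_1(s_1)+\cdots+\gamma_n(s_n).
\]
Therefore
\[
 \lim_{r\to0}\frac1r\,\frac{\partial f}{\partial s_j}(r,0)
 =\frac{\partial^2f}{\partial r\,\partial s_j}(0,0)=\gamma_j'(0)=Y_j .
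\]
For small $r>0$ the $n$ vectors $\frac{\partial f}{\partial s_j}(r,0)$ thus form a
basis of $\fg$. By the inverse function theorem, $D_r$ then has nonempty interior.
\end{proof}

\section{Rigidity of Lie groups and of compact groups}

Theorem~A follows at once.

\begin{Thm}\label{Rigid}
Let $\KK$ be an almost Polish class and let $G\in\KK$ be a Lie group whose Lie algebra
is a direct sum of absolutely simple ideals. Then $G$ is rigid within $\KK$.
\end{Thm}
\begin{proof}
The products in Theorem~\ref{Small} are Diophantine, so Theorem~\ref{Criterion}
applies.
\end{proof}

Together with Example~\ref{Complex}, this decides the question for all connected
semisimple Lie groups.

\begin{Cor}
A connected semisimple Lie group in an almost Polish class $\KK$ is rigid within $\KK$
if and only if all simple ideals of its Lie algebra are absolutely simple.
\end{Cor}

We finally recover \cite[Theorem~B]{BHK}. The passage from Lie groups to compact
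groups follows \cite[Section~7]{BHK}.

\begin{Cor}
A compact connected perfect group $G$ in an almost Polish class $\KK$ is rigid within
$\KK$.
\end{Cor}
\begin{proof}
By the structure theorem \cite[9.19]{HM}, there is a continuous surjective homomorphism
$\rho:\prod_{j\in I}S_j\longrightarrow G$, where the $S_j$ are compact connected Lie
groups with simple Lie algebras. Being compact, these Lie algebras are absolutely
simple. By Got\^o's theorem \cite[9.2]{HM}, every element of $S_j$ is a commutator.

Let $U\subseteq G$ be an identity neighborhood and choose another one, $V$, with
$VV\subseteq U$. There is a finite set $J\subseteq I$ such that
$M=\rho(\prod_{j\notin J}S_j)$ lies in $V$. The compact connected Lie group
$L=\rho(\prod_{j\in J}S_j)$ centralizes $M$, and $G=LM$. In particular,
$C_L(a,b)=C_G(a,b)$ for $a,b\in L$. Theorem~\ref{Small}, applied to $L$, therefore
gives a set $D\subseteq V\cap L$ which is Diophantine in $G$ and has nonempty interior
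in $L$. Multiplication $L\times M\longrightarrow G$ is a continuous surjective
homomorphism of compact groups, hence open. So $DM\subseteq U$ has nonempty interior
in~$G$.

If $v_1,\ldots,v_d$ is a basis of $\Lie(L)$, then the elements $\exp(v_k)$ and
$\exp(\sqrt2\,v_k)$ generate a dense subgroup of $L$. Their common centralizer in $G$
is thus $\Cen_G(L)=\Cen(L)M$, and the set of commutators of elements of this group is
$M$. Hence $M$ and $DM$ are Diophantine, and Theorem~\ref{Criterion} applies.
\end{proof}

\end{document}
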